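\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\uE}{\underline E}
\newcommand{\bH}{\overline H}
\newcommand{\tH}{\widetilde H}

\title{The virtually abelian dimensions of mapping class groups}
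\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an orientable surface of finite type with $\chi(S)<0$, and let $\F_n$ be the family of virtually abelian subgroups of rank at most $n$. For every $S$ and every $n\ge1$ we compute the minimal dimension of a classifying space of $\Mod(S)$ for $\F_n$, and we prove hierarchical cocompactness in that dimension. The known upper bound $\vcd\Mod(S)+n$ is in general not sharp, even for $n=1$. For the family of amenable subgroups the minimal dimension is the dimension of Teichm\"uller space.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}^b$ be the connected oriented surface of genus $g$ with $p$ punctures and $b$ boundary components, where $\chi(S)<0$. We omit $b$ when it is zero. Elements of the mapping class group $\Mod(S)$ fix the boundary pointwise and may permute the punctures.

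A \emph{family} $\F$ of subgroups of a group $G$ is a non-empty collection closed under conjugation and under taking subgroups. A model for $E_\F G$ is a $G$-CW-complex $X$ such that $X^H$ is contractible for $H\in\F$ and empty otherwise. The least dimension of a model is $\gd_\F G$, and the Bredon cohomological dimension is $\cd_\F G$. Let $\F_n$ be the family of subgroups that are virtually $\Z^k$ for some $k\le n$. Thus $\F_1$ is the family of virtually cyclic subgroups. We write $\uE G$ for $E_{\F_0}G$.

\subsection*{Previous results}
One has $\gd_{\F_0}\Mod(S)=\vcd\Mod(S)$, by Aramayona--Mart\'inez-P\'erez \cite{AM} and Colin--Jim\'enez Rolland--Le\'on \'Alvarez--S\'anchez Salda\~na \cite{CJLS}. Improving on \cite{DP,JT}, Nucinkis and Petrosyan \cite{NP} proved that $\gd_{\F_1}\Mod(S)\le\vcd\Mod(S)+1$, with equality for closed surfaces. Their model is \emph{hierarchically cocompact}: $\F_1$ is a union of families that have cocompact classifying spaces. Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{JLS} extended the upper bound to
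\begin{equation}\label{old}
\gd_{\F_n}\Mod(S)\le \vcd\Mod(S)+n\qquad\text{for all }n.
\end{equation}
To our knowledge this is the best general bound so far.

Le\'on \'Alvarez \cite{L} proved that $\gd_{\F_n}\Z^r=r+n$ for $n<r$. Hence \eqref{old} is sharp for $n<\vcd\Mod(S)$ whenever $\Mod(S)$ has an abelian subgroup of rank $\vcd\Mod(S)$. This happens for $g\le1$, which includes braid groups, and for the closed surface of genus $2$. For $n=1$ see also \cite{AJT,FG}. Flores, Gonz\'alez-Meneses and Le\'on \'Alvarez \cite{FGL} obtain the value $\vcd+n$ for sphere braid groups and for many pure surface braid groups.

\subsection*{New results}
Put
\[
t=p+2b,\qquad r=3g-3+t .
\]
Then $r$ is the maximal rank of an abelian subgroup of $\Mod(S)$. For $0\le k\le r$ define
\begin{equation}\label{v}
v(k)=4g-4+t-\min\Big\{g-1,\ \max\Big\{0,\Big\lceil \frac{k-t+1}{3}\Big\rceil\Big\}\Big\}.
\end{equation}
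This function is non-increasing, with $v(0)=\vcd\Mod(S)$ and $v(r)=r$.

\begin{mainthm}\label{A}
Let $G$ be a subgroup of finite index in $\Mod(S_{g,p}^b)$, and let $n\geq1$. Then $\cd_{\F_n}G=\gd_{\F_n}G=d_n$, where
\[
d_n=\begin{cases}
6g-6+2p+2b & \text{if } n\ge r,\\
4g-5+2p & \text{if } b=0,\ g\ge2 \text{ and } n=p-1,\\
n+v(n+1) & \text{otherwise.}
\end{cases}
\]
Moreover, $\F_n$ is the union of an increasing sequence of families, each of which has a cocompact classifying space of dimension at most $d_n$.
\end{mainthm}

For example, the closed surface of genus $4$ has $\vcd=11$ and $r=9$, and we get
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\\hline
\text{the bound \eqref{old}}&12&13&14&15&16&17&18&19&20\\
d_n&12&12&13&14&14&15&16&17&18
\end{array}
\]
The case $n=1$ decides when the bound of \cite{NP} is optimal.

\begin{maincor}
Suppose that $\Mod(S)$ is not virtually cyclic. If $g\ge2$ and $p+b=1$, then $\gd_{\F_1}\Mod(S)=\vcd\Mod(S)$. In all other cases $\gd_{\F_1}\Mod(S)=\vcd\Mod(S)+1$.
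\end{maincor}

By the Tits alternative \cite{Iv1,Mc}, the amenable subgroups of $\Mod(S)$ are exactly the members of $\F_r$. So we also obtain the following.

\begin{maincor}
The geometric and cohomological dimensions of $\Mod(S_{g,p}^b)$ for the family of amenable subgroups are both $6g-6+2p+2b$.
\end{maincor}

For a closed surface this is $6g-6$, whereas \eqref{old} gives $7g-8$.

\subsection*{Outline}
In Sections \ref{sec:ab} and \ref{sec:model} we prove that $n+v(n+1)\le\cd_{\F_n}G\le\gd_{\F_n}G\le n+v(n)$ for $n<r$. The two bounds differ by one when $n=t-1+3j$ with $0\le j\le g-2$, and agree otherwise. In Section \ref{sec:multi} we compute a homology group of the poset of multicurves with more than $n$ components, which decides between the two bounds when $b=0$. This group is non-zero for $j=0$. For $j\ge1$ it is a quotient of the coinvariants of a Steinberg module, and these vanish by a theorem of Church, Farb and Putman. Section \ref{sec:crit} deals with torsion and with boundary, and Section \ref{sec:proof} finishes the proof.

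\section{Tools}

\subsection{Classifying spaces}
The dimensions $\cd_\F$ and $\gd_\F$ do not increase on passing to a subgroup, and $\cd_\F G\le\gd_\F G\le\max\{3,\cd_\F G\}$ by \cite[Theorem 0.1]{LM}.

We use the \emph{transitivity principle} in the following form \cite[Proposition 5.1 and its proof]{LW}. Let $Y$ be a classifying space of $G$ for a family containing $\F$. For each orbit of cells $e$ of $Y$, let $Y_e$ be a model for $E_{\F\cap G_e}G_e$. Then there is a model for $E_\F G$ whose cells are the translates of products $e'\times e$, with $e'$ a cell of $Y_e$. The stabiliser of $e'\times e$ is $(G_e)_{e'}$.

The next lemma is a standard homotopy colimit construction. It takes the place of iterated L\"uck--Weiermann push-outs.

\begin{lemma}\label{assembly}
Let $G$ act on a simplicial complex $K$ so that the stabiliser $G_c$ of each simplex $c$ fixes $c$ pointwise. Let $\F_c$ be families of subgroups of the $G_c$, with $f\F_cf^{-1}=\F_{fc}$ for $f\in G$ and $\F_c\subseteq\F_{c'}$ for $c'\subseteq c$. Choose models $X_c$ for $E_{\F_c}G_c$, equivariantly in $c$. For $H\le G$ let $K(H)$ be the subcomplex of simplices $c$ with $H\in\F_c$.

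Then there is a $G$-map $X\to K$, where $X$ is a $G$-CW-complex whose cells are the products $e\times c$, with $e$ a cell of $X_c$ and with stabiliser $(G_c)_e$. For each subcomplex $L\subseteq K$, the cells with $c\subseteq L$ form a subcomplex $X(L)$, and the map restricts to homotopy equivalences $X(L)^H\to L\cap K(H)$.
\end{lemma}

\begin{proof}
Induct over the skeleta of $K$, and let $c$ represent an orbit of simplices of the next dimension. If $H\in\F_c$ and $c'$ is a proper face of $c$, then $X(c')^H\simeq c'$ is contractible. Working face by face, we can therefore construct a cellular $G_c$-map $X_c\times\partial c\to X(\partial c)$ that takes each $X_c\times c'$ into $X(c')$. Use it to attach $G\times_{G_c}(X_c\times c)$, and extend the map to $K$ by coning to the barycentre of $c$.

If $H\notin\F_c$, no $H$-fixed points are added over $c$. If $H\in\F_c$, the composite $X_c^H\times\partial c\to X(\partial c)^H\to\partial c$ is linearly homotopic to the projection. So the attaching map is a homotopy equivalence on $H$-fixed sets, and $X(c)^H$ is contractible. The gluing lemma completes the induction.
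\end{proof}

The following cell-trading argument is also standard.

\begin{lemma}\label{trade}
Let $D\ge4$. If $E_\F G$ has a cocompact model $X$ of dimension at most $D$ and $\cd_\F G\le D-1$, then it has a cocompact model of dimension at most $D-1$.
\end{lemma}

\begin{proof}
Let $C_*$ be the Bredon chain complex of $X$. The module $Z=\ker(C_{D-2}\to C_{D-3})$ is projective, so $Z\oplus C_D\cong C_{D-1}$. For each orbit of $D$-cells of $X$, attach to $X^{(D-2)}$ an orbit of $(D-2)$-cells with the same stabilisers, using constant attaching maps. In the resulting complex $Y$, the spaces $Y^H$ with $H\in\F$ are $(D-3)$-connected. The Bredon module $G/H\mapsto H_{D-2}(Y^H)$ is $Z\oplus C_D$, so it is finitely generated and free. By the Hurewicz theorem we can attach finitely many orbits of $(D-1)$-cells along a basis. All the spaces $Y^H$ with $H\in\F$ then become contractible.
\end{proof}

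For a $\Gamma$-CW-pair $(K,L)$ and a $\Z\Gamma$-module $N$, let $H^*_\Gamma(K,L;N)$ denote Borel equivariant cohomology. The isotropy spectral sequence shows that
\begin{equation}\label{vanish}
H^i_\Gamma(K,L;N)=0\quad\text{if }\dim c+\cd\Gamma_c<i\text{ for all cells $c$ of $K$ not in $L$.}
\end{equation}
Put $\bH^i(K;N)=H^i_\Gamma(\operatorname{Cone}K,K;N)$. These groups are invariant under $\Gamma$-maps that are non-equivariant homotopy equivalences. There is an exact sequence
\begin{equation}\label{les}
H^{i-1}_\Gamma(K,L;N)\to\bH^i(K;N)\to\bH^i(L;N)\to H^i_\Gamma(K,L;N).
\end{equation}
We identify posets with their order complexes, and we use the convention $\tH_{-1}(\emptyset)=\Z$.

\subsection{Mapping class groups}
A \emph{multicurve} is a possibly empty set of distinct isotopy classes of disjoint essential simple closed curves. Its complementary components are regarded as punctured surfaces. The non-empty multicurves on $R$ are the simplices of the curve complex $\C(R)$. We use basic facts from \cite{FM} and the following results, in which $R=S_{g,p}$, $\chi(R)<0$ and $\xi(R)=3g-3+p$.

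\begin{enumerate}
\item[(M1)] \cite{Ha} The number $\vcd\Mod(R)$ is $4g-5$ if $p=0$, is $p-3$ if $g=0$, and is $4g-4+p$ otherwise. The reduced homology of $\C(R)$ is non-zero exactly in degree $2\xi(R)-\vcd\Mod(R)-1$.

\item[(M2)] \cite{AM,CJLS} There is a cocompact model for $\uE\Mod(R)$ of dimension $\vcd\Mod(R)$.

\item[(M3)] (\cite{Iv2}; see also \cite[\S2]{CFP}.) The thick part $W$ of the Teichm\"uller space of $R$ is a contractible manifold with corners of dimension $2\xi(R)$. The group $\Mod(R)$ acts on it properly and cocompactly, preserving orientation. The closed boundary faces $W_\sigma$ are contractible and are indexed by the non-empty multicurves. The face $W_\sigma$ has codimension $|\sigma|$. The intersection $W_\sigma\cap W_\tau$ is $W_{\sigma\cup\tau}$ if $\sigma\cup\tau$ is a multicurve, and is empty otherwise.

\item[(M4)] (\cite{Ha}, \cite[Proposition 4.7]{HV}; see also \cite[\S1]{BBP}.) Let $g\ge2$. Filling in the puncture gives a homotopy equivalence $\C(S_{g,1})\to\C(S_g)$. Let $\C_0\subset\C(S_{g,2})$ be the full subcomplex on the curves that do not bound a twice-punctured disc. Filling in one puncture gives a homotopy equivalence $\C_0\to\C(S_{g,1})$.

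\item[(M5)] \cite[\S3]{CFP} For $g\ge2$, the $\Mod(S_g)$-coinvariants of $\tH_{2g-2}(\C(S_g);\Z)$ are zero.

\item[(M6)] \cite{BLM,Iv1} The kernel $\Mod(R)[3]$ of the action on $H_1(R;\Z/3)$ is torsion-free. If one of its elements preserves a multicurve, then it fixes each curve, each complementary component, and each puncture of each component. If $A\le\Mod(R)[3]$ is abelian, then the union of the canonical reduction systems of its elements is a multicurve, and no curve fixed by $A$ crosses this multicurve. On each complementary component, $A$ induces either the trivial group or an infinite cyclic group generated by a pseudo-Anosov class. The commensurator of a cyclic group generated by a pseudo-Anosov class is virtually cyclic.
\end{enumerate}

\section{Abelian subgroups}\label{sec:ab}

Glue a twice-punctured disc to each boundary component of $S$. The result is $\Sigma=S_{g,t}$, with $\xi(\Sigma)=r$, and $\partial S$ becomes a multicurve $\beta$. By \cite[Theorem 3.18]{FM}, $\Mod(S)$ embeds in $\Mod(\Sigma)$. Its image has finite index in the stabiliser of $\beta$.

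In this section and the next we allow $\beta$ to be \emph{any} multicurve on $\Sigma$, and $G$ to be any subgroup of finite index in its stabiliser. Put $\Gamma=G\cap\Mod(\Sigma)[3]$.

A \emph{class} is a commensurability class $a=[H]$ of virtually abelian subgroups of $G$. Classes are ordered by virtual inclusion, and $G$ acts on them by conjugation. Intersection defines a meet $a\wedge a'$. The least class, that of the finite groups, is denoted by $0$. If $a<a'$, then $\rk a<\rk a'$. For a multicurve $\sigma$ that does not cross $\beta$, let $\tw(\sigma)$ be the class determined by the Dehn twists about its curves.

Represent a class $a$ by an abelian group $A\le\Gamma$. Let $\sigma(a)$ be the union of $\beta$ and the canonical reduction systems of the elements of $A$. By (M6) this is a multicurve. Call a component $R$ of $\Sigma\setminus\sigma(a)$ \emph{idle} if the image of $A$ in $\Mod(R)$ is trivial, and \emph{active} otherwise. The \emph{type} of $a$ consists of $\sigma(a)$, the set of active components $R$, and the commensurability class of the image of $A$ in each such $\Mod(R)$. It does not depend on the choice of $A$.

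For each active $R$, choose a mapping class supported in $R$ that induces a generator of the image of $A$. Let $\bar A$ be generated by these classes and the twists about the curves of $\sigma(a)$. This group is free abelian, contains $A$, and is virtually contained in $G$. Its class $\bar a$ is determined by the type of $a$ and has the same type as $a$. Its rank is
\[
\rk\bar a=|\sigma(a)|+\#\{\text{active components}\}\le r.
\]
Call $a$ \emph{closed} if $a=\bar a$. Define
\[
w(a)=\rk\bar a+\sum_{R\text{ idle}}\vcd\Mod(R).
\]
The next lemma repackages the description of commensurators in \cite{JT,NP,JLS}.

\begin{lemma}\label{structure}
\begin{enumerate}
\item The map $a\mapsto\bar a$ is equivariant, idempotent and order-preserving, and $a\le\bar a$. Only finitely many closed classes lie below a given class.
\item A subgroup of finite index in $G_{\bar a}$ fixes every class below $\bar a$.
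\item Let $c=(a_0<\dots<a_k=a)$ be a chain of classes. Let $\F_c$ be the family of virtually abelian $H\le G_c$ with $[H]\le a_0$. Then $\cd\Gamma_c=w(a)$. There is a cocompact model $X_c$ for $E_{\F_c}G_c$ of dimension $w(a)-\rk a_0$, all of whose cell stabilisers have class $a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\le a'$, and choose abelian representatives $A\le A'\le\Gamma$. Then $\sigma(a)\subseteq\sigma(a')$. Since $A$ fixes each curve of $\sigma(a')$, none of these curves is essential in an active component of $a$. So each active component of $a$ is an active component of $a'$, with the same commensurability class of cyclic groups. Thus the type of $a$ is part of the type of $a'$. This gives $\bar a\le\bar a'$ and the finiteness statement. The other assertions are immediate from the construction.

(2) Let $Z$ be generated by $\bar A$ and the mapping classes supported in idle components. It centralises $\bar A$, and $Z\cap G$ has finite index in $Z$. The group $G_{\bar a}$ preserves the type of $a$. The kernel of the homomorphism that cuts along $\sigma(a)$ consists of multitwists, and commensurators of pseudo-Anosov cyclic groups are virtually cyclic. Hence $Z\cap G$ has finite index in $G_{\bar a}$.

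(3) By (1) and (2), $G_c$ is a subgroup of finite index in $G_{\bar a}$. Let $I$ be the disjoint union of the idle components. By the proof of (2), the restriction map $\rho\colon G_c\to\Mod(I)$ has image of finite index and kernel of class $\bar a$. Hence $\cd\Gamma_c=w(a)$ by \cite[Theorem 5.5]{Bi}.

The group $\Mod(I)$ is a product of wreath products of groups $\Mod(R)$ with symmetric groups. Take simplicial models as in (M2) and subdivide their product. This gives a cocompact model $Y$ for $\uE\Mod(I)$ of dimension $\sum_{R\text{ idle}}\vcd\Mod(R)$.

A representative of $a_0$ in $\bar A\cap\Gamma$ has only finitely many $G_c$-conjugates. Their intersection $A_0\le\ker\rho$ represents $a_0$ and is normal in $G_c$. Now $G_c/A_0$ acts cocompactly on $Y$, and its cell stabilisers are virtually free abelian of rank $\rk\bar a-\rk a_0$. Each stabiliser acts properly and cocompactly by isometries on a Euclidean space of that dimension. Transitivity gives a cocompact model for $\uE(G_c/A_0)$ of dimension $w(a)-\rk a_0$. We take this as $X_c$.
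\end{proof}

Call an integer $n\ge1$ \emph{critical} if $n=t-1+3j$ with $0\le j\le g-2$. In this case $n<r$, and we put $g'=g-j\ge2$. Formula \eqref{v} gives the following.
\begin{itemize}
\item The function $v(k)$ is non-increasing and $k+v(k)$ is non-decreasing.
\item If $1\le n<r$ is not critical, then $v(n+1)=v(n)$.
\item If $n$ is critical, then $v(n+1)=v(n)-1$, and $v(k)=v(n)=4g-4+t-j$ for $\max\{0,n-2\}\le k\le n$.
\end{itemize}
For critical $n$, call a multicurve \emph{extremal} if its complement consists of one copy of $S_{g',1}$ and some pairs of pants. Such a multicurve has $n$ curves.

For any multicurve $\sigma$ put $w(\sigma)=|\sigma|+\sum_R\vcd\Mod(R)$, the sum being over all complementary components. The count below is similar to the one Mondello \cite{Mo} uses for partial compactifications of moduli space.

\begin{lemma}\label{count}
\begin{enumerate}
\item Every multicurve satisfies $w(\sigma)\le v(|\sigma|)$. If $|\sigma|$ is critical, equality holds if and only if $\sigma$ is extremal.
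\item Every class satisfies $w(a)\le v(\rk\bar a)\le v(\rk a)$.
\item Suppose $n=\rk a$ is critical and $w(a)=v(n)$. Then $a$ is closed, its idle components are one copy of $S_{g',1}$ and possibly some pairs of pants, and its active components have $\xi=1$.
\item If $\beta=\partial S$ and $1\le k\le r$, there is $\sigma\supseteq\beta$ with $|\sigma|\ge k$ and $w(\sigma)=v(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $\sigma=\emptyset$ is (M1), so assume $\sigma\ne\emptyset$. Let the component $R$ have genus $g_R$ and $p_R\ge1$ punctures. Then $\sum(g_R-1)=g-1-|\sigma|$ and $\sum p_R=t+2|\sigma|$. Let $h$ be the first Betti number of the dual graph of $\sigma$, and let $s$ be the number of components of positive genus. By (M1),
\[
w(\sigma)=4g-4+t-\delta,\qquad\text{where }\delta=|\sigma|-\#\{R:g_R=0\}=h+s-1 .
\]
Since $s\le\sum g_R=g-h$, we have $\delta\le g-1$. If $\delta=g-1$, then $w(\sigma)=r\le v(|\sigma|)$, and the inequality is strict when $|\sigma|$ is critical. If $\delta\le g-2$, then $s\ge1$ and $\delta\ge0$, and
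\[
r-|\sigma|=\sum_R\xi(R)\ge\sum_{g_R>0}(3g_R-2)=3(g-\delta)+s-3\ge3(g-\delta)-2 .
\]
So $|\sigma|\le t-1+3\delta$, with equality exactly when the complement consists of one $S_{g-\delta,1}$ and pairs of pants. This proves (1).

(2) Add to $\sigma(a)$ one essential curve in each active component. The resulting multicurve $\sigma'$ has $|\sigma'|=\rk\bar a$ and $w(a)\le w(\sigma')$. Now apply (1).

(3) Since $v(n+1)<v(n)$, part (2) forces $\rk\bar a=n$. So $a$ is closed and $w(a)=w(\sigma')=v(n)$. The first equality says that each active component is cut into pairs of pants by one curve. The second says that $\sigma'$ is extremal.

(4) Write $v(k)=4g-4+t-j$. If $j=g-1$, take a pants decomposition containing $\beta$. Otherwise $k\le t-1+3j$, and this number is critical. Choose an unpunctured subsurface of $S$ of genus $g-j$ with one boundary curve. Let $\sigma$ consist of that curve and a pants decomposition of the rest of $\Sigma$, chosen so that $\sigma\supseteq\beta$. Then $\sigma$ is extremal.
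\end{proof}

\section{The model and the first bounds}\label{sec:model}

Fix $1\le n\le r$ and put
\[
D=n+v(n).
\]
Let $P_n$ be the poset of classes of rank at most $n$. Call a $G$-invariant subposet $P\subseteq P_n$ \emph{admissible} if
\begin{itemize}
\item $P$ is closed under meets;
\item $P$ contains $0$ and all $\tw(\sigma)$ with $\sigma\supseteq\beta$ and $|\sigma|\le n$;
\item $\bar a\in P$ whenever $a\in P$ and $\rk\bar a\le n$.
\end{itemize}
Put $P^+=P\setminus\{0\}$. Let $\F(P)$ be the family of virtually abelian $H\le G$ with $[H]\le a$ for some $a\in P$. The poset $P_n$ is admissible, and $\F(P_n)=\F_n$.

\begin{lemma}\label{exhaust}
The poset $P_n$ is the union of an increasing sequence of admissible subposets, each having finitely many $G$-orbits of chains.
\end{lemma}

\begin{proof}
The countable set $P_n$ is an increasing union of finite sets $U$ with two properties. First, $U$ contains $0$ and representatives of the finitely many orbits of classes $\tw(\sigma)$ as above. Second, for $u\in U$, every closed class of rank at most $n$ below $\bar u$ lies in $U$. This is possible by Lemma \ref{structure}(1). Let $P$ consist of all finite meets of translates of elements of $U$. Then $P$ is admissible.

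Each element of $P$ lies below a translate of some $u\in U$. The elements of $P$ below $u$ are meets of classes $u\wedge fu'$ with $f\in G$ and $u'\in U$. So it suffices to show that, for fixed $u$ and $u'$, there are only finitely many classes $u\wedge fu'$.

Let $e=\overline{u\wedge fu'}$ and $e'=f^{-1}e$. These are closed classes below $\bar u$ and $\bar u'$ respectively, so there are finitely many possible pairs $(e,e')$. We have $u\wedge fu'=u\wedge f(u'\wedge e')$. The elements $f$ giving a fixed pair lie in one coset of $G_{e'}$, and the $G_{e'}$-orbit of $u'\wedge e'$ is finite by Lemma \ref{structure}(2).
\end{proof}

For admissible $P$, apply Lemma \ref{assembly} to the order complex of $P$, using the families $\F_c$ and models $X_c$ of Lemma \ref{structure}(3). Call the result $X=X_P$.

\begin{proposition}\label{model}
The complex $X_P$ is a model for $E_{\F(P)}G$ of dimension at most $D$. It is cocompact if $P$ has finitely many orbits of chains.
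\end{proposition}

\begin{proof}
If $H\notin\F(P)$, then $X^H$ is empty. If $H\in\F(P)$, then $X^H$ is homotopy equivalent to the poset of $H$-invariant $a\in P$ with $a\ge[H]$. Since $P$ is closed under meets, there is a least element of $P$ above $[H]$. It is $H$-invariant because $[H]$ is. So $X^H$ is contractible.

The cells over a chain $(a_0<\dots<a_k)$ have dimension at most
\begin{equation}\label{dim}
k+w(a_k)-\rk a_0\ \le\ \rk a_k+v(\rk a_k)-2\rk a_0\ \le\ D,
\end{equation}
by Lemma \ref{count}(2). The last assertion holds because each $X_c$ is cocompact.
\end{proof}

For a $\Gamma$-module $N$, let $\underline N$ be the Bredon module with value $N$ at $\Gamma/1$ and value $0$ at all other orbits. The cells of $X$ with non-trivial $\Gamma$-stabiliser are exactly those of $X(P^+)$. The equivariant map $(X,X(P^+))\to(P,P^+)$ is a homotopy equivalence on both terms, and $P$ is the cone on $P^+$. Hence the Bredon cohomology of $\Gamma$ satisfies
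\begin{equation}\label{bredon}
H^i_{\F(P)\cap\Gamma}(\Gamma;\underline N)=H^i\big(\Hom_\Gamma(C_*(X,X(P^+)),N)\big)\cong\bH^i(P^+;N).
\end{equation}

\begin{lemma}\label{detect}
Suppose that $\dim c+\cd\Gamma_c<d$ for every simplex $c$ of $P_n^+$. This holds, for example, for $d=D$. If $\bH^d(L;N)\ne0$ for some $\Gamma$-subcomplex $L\subseteq P_n^+$ and some $N$, then $\cd_{\F_n}G\ge d$.
\end{lemma}

\begin{proof}
A chain in $P_n^+$ with largest element $a$ has dimension at most $\rk a-1$, and its stabiliser in $\Gamma$ has cohomological dimension at most $v(\rk a)$. This gives the statement about $d=D$. By \eqref{vanish} and \eqref{les}, the map $\bH^d(P_n^+;N)\to\bH^d(L;N)$ is onto. Now use \eqref{bredon}.
\end{proof}

\begin{proposition}\label{lower}
If $\sigma\supseteq\beta$ and $|\sigma|\ge n+1$, then $\cd_{\F_n}G\ge n+w(\sigma)$. In particular, if $\beta=\partial S$ and $n<r$, then $\cd_{\F_n}G\ge n+v(n+1)$.
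\end{proposition}

\begin{proof}
We may replace $\beta$ by $\sigma$ and $G$ by its subgroup $\Gamma_\sigma$. Then $G=\Gamma$ fixes each curve of $\sigma$, and $\cd\Gamma=w(\sigma)$. Since $\dim P_n^+\le n-1$, Lemma \ref{detect} applies with $d=n+w(\sigma)$.

Fix $n+1$ curves of $\sigma$. Let $L$ consist of the classes $\tw(\tau)$, where $\tau$ is a proper non-empty subset of these curves. Then $L$ is an $(n-1)$-sphere with trivial action. So $\bH^d(L;N)\cong H^{w(\sigma)}(\Gamma;N)$, which is non-zero for some $N$. The last statement follows from Lemma \ref{count}(4).
\end{proof}

\section{Multicurves with more than $n$ components}\label{sec:multi}

In this section $b=0$, so $\Sigma=S$, $t=p$ and $\beta=\emptyset$. Let $\M$ be the poset of all multicurves, including the empty one. Subscripts restrict the number of curves, as in $\M_{>n}$ and $\M_{[1,n]}$. The map $\tw$ embeds $\M_{[1,n]}$ in $P^+$ for every admissible $P$.

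\begin{lemma}\label{duality}
Put $m=2r-D-1$. Then $\bH^D(\M_{[1,n]};\Z\Gamma)\cong\tH_m(\M_{>n})$. If $\tH_i(\M_{>n})=0$ for all $i\le m$, then $\bH^D(\M_{[1,n]};N)=0$ for every $\Gamma$-module $N$.
\end{lemma}

\begin{proof}
Take $W$ as in (M3), with a $\Gamma$-invariant triangulation in which all faces are subcomplexes. Put $W_{>n}=\bigcup_{|\sigma|>n}W_\sigma$. Cover $W_{>n}$ by the faces $W_\sigma$ with $|\sigma|=n+1$, and cover $\M_{>n}$ by the corresponding cones $\{\tau:\tau\supseteq\sigma\}$. The two covers have the same nerve, and their non-empty intersections are contractible. So $W_{>n}\simeq\M_{>n}$.

Let $V$ be an invariant regular neighbourhood of $W_{>n}$ in $\partial W$, and let $V'$ be the closure of $\partial W\setminus V$. The set $V'\cap W_\sigma$ is empty if $|\sigma|>n$. If $1\le|\sigma|\le n$, it is a deformation retract of $W_\sigma\setminus W_{>n}$. The latter is the contractible manifold $W_\sigma$ with part of its boundary removed, so it is contractible. Thus the sets $V'\cap W_\alpha$, for single curves $\alpha$, form an invariant cover of $V'$ whose non-empty intersections are contractible. The nerve of this cover has face poset $\M_{[1,n]}$. Since $W$ is contractible and $\Gamma$ acts freely, we get
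\[
\bH^D(\M_{[1,n]};N)\cong H^D(W/\Gamma,V'/\Gamma;N)\cong H_{m+1}\big(C_*(W,V)\otimes_\Gamma N\big).
\]
The second isomorphism is Poincar\'e--Lefschetz duality. The complex $C_*(W,V)$ consists of free $\Z\Gamma$-modules, and $H_{i+1}(W,V)\cong\tH_i(\M_{>n})$. Both assertions follow.
\end{proof}

If $n=p-1+3j$ is critical, then $D=4g-5+2p+2j$ and $m=2g'-2$.

\begin{proposition}\label{key}
Let $n=p-1+3j$ be critical.
\begin{enumerate}
\item If $j=0$, then $\tH_m(\M_{>n})\ne0$.
\item If $j\ge1$, then $\tH_i(\M_{>n})=0$ for all $i\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda_\sigma=\{\tau\in\M:\tau\supsetneq\sigma\}$. This is the face poset of the join of the curve complexes of the components of $S\setminus\sigma$. If $\sigma$ is extremal, it is the face poset of $\C(S_{g',1})$.

(1) Fill in all the punctures. At most $p-1$ curves of a multicurve become null-homotopic, because such curves enclose distinct sets of at least two punctures, and these sets are pairwise nested or disjoint. So we obtain an order-preserving map from $\M_{>p-1}$ to the face poset of $\C(S_g)$. For extremal $\sigma$, its restriction to $\Lambda_\sigma$ is a homotopy equivalence by (M4). Hence $\tH_m(\M_{>n})$ maps onto $\tH_{2g-2}(\C(S_g))\ne0$.

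(2) Put $E=\tH_m(\M_{>n})$, which is a $\Mod(S)$-module. For extremal $\sigma$, let $E_\sigma\subseteq E$ be the image of $\tH_m(\Lambda_\sigma)$. Then $fE_\sigma=E_{f\sigma}$ for $f\in\Mod(S)$.

\smallskip
\emph{Step 1: $\tH_i(\M_{>n})=0$ for $i<m$, and the $E_\sigma$ generate $E$.}
By (M1), the reduced homology of $\Lambda_\sigma$ is concentrated in degree
\[
\ell(\sigma)=\sum_R\big(2\xi(R)-\vcd\Mod(R)\big)-1=2r-|\sigma|-w(\sigma)-1 .
\]
Let $|\sigma|\le n$. By Lemma \ref{count}(1) and the equality $v(n-1)=v(n)$, we have $\ell(\sigma)\ge m$, with equality only if $\sigma$ is extremal.

The complex $\M_{\ge k}$ is obtained from $\M_{>k}$ by coning off $\Lambda_\sigma$ for each $\sigma$ with $|\sigma|=k$. Hence $H_i(\M,\M_{\ge n})=0$ for $i\le m+1$. Since $\M$ is a cone, $\tH_i(\M_{\ge n})=0$ for $i\le m$. So the map $\bigoplus_{|\sigma|=n}\tH_i(\Lambda_\sigma)\to\tH_i(\M_{>n})$ is onto for $i\le m$. This proves Step 1.

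\smallskip
\emph{Step 2: if two extremal multicurves $\sigma,\sigma'$ share $n-1$ curves, then $E_\sigma=E_{\sigma'}$.}
Put $\tau=\sigma\cap\sigma'$, and let $K$ be the link of $\tau$ in $\C(S)$. Call a vertex $\alpha$ of $K$ \emph{special} if $\tau\cup\{\alpha\}$ is extremal. Let $K_0$ be the full subcomplex on the other vertices. We claim that no two special vertices are adjacent, and that the link in $K$ of each special vertex includes into $K_0$ as a homotopy equivalence.

Let $\gamma\in\sigma$ be the curve that bounds the component $S_{g',1}$. If $\gamma\in\tau$, then $K=\C(R)*\C(S_{g',1})$ for a component $R$ with $\xi(R)=1$. The special vertices are those of the discrete set $\C(R)$, and each has link $K_0$. If $\gamma\notin\tau$, then $K=\C(S_{g',2})$. The special vertices are the curves bounding a twice-punctured disc, and any two of these intersect. The homotopy equivalence $K_0\to\C(S_{g',1})$ of (M4) restricts to an isomorphism on the link of each of them. This proves the claim.

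Let $\Lambda'$ be $\Lambda_\tau$ with the extremal multicurves removed, and let $\Lambda''=\Lambda_\tau\cap\M_{>n}$. Then $\Lambda_\sigma\subseteq\Lambda''\subseteq\Lambda'$. Deleting the special curve, if there is one, is a deformation retraction of $\Lambda'$ onto the face poset of $K_0$. By the claim, $\Lambda_\sigma\to\Lambda'$ is therefore a homotopy equivalence.

On the other hand, $\Lambda'$ is obtained from $\Lambda''$ by coning off complexes $\Lambda_\nu$ with $|\nu|=n$ and $\nu$ not extremal. These have $\ell(\nu)\ge m+1$, so $\tH_m(\Lambda'')\to\tH_m(\Lambda')$ is an isomorphism. Hence $\tH_m(\Lambda_\sigma)\to\tH_m(\Lambda'')$ is an isomorphism, and $E_\sigma$ is the image of $\tH_m(\Lambda'')$ in $E$. The same holds for $\sigma'$.

\smallskip
\emph{Step 3: $E=E_\sigma$ for every extremal $\sigma$.}
An extremal multicurve consists of the boundary $\gamma$ of a subsurface $B\cong S^1_{g',0}$ and a pants decomposition of the complementary subsurface $B^c$. Any two pants decompositions of $B^c$ are joined by moves that change one curve at a time \cite{HT}. By Step 2, $E_\sigma$ depends only on $B$, and we call it $E_B$. The pure mapping class group $\PMod(S)$ acts transitively on such subsurfaces $B$. By Step 1 it suffices to show that $\PMod(S)$ preserves $E_B$. As in \cite{Pu}, we check this on generators.

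The group $\PMod(S)$ is generated by twists $T_\eta$ about curves $\eta$ that meet $\gamma$ at most twice. Indeed, for a closed surface the Lickorish generators can be chosen with this property. Now add the punctures to $B^c$ one at a time and use the Birman exact sequence. At each stage, the fundamental group based at the new puncture is generated by simple loops that meet $\gamma$ at most twice. The point-push along such a loop is a product of a twist and an inverse twist about two parallel copies of the loop.

If $\eta$ can be isotoped off $\gamma$, then $T_\eta$ preserves $B$. Otherwise $\eta\cap B^c$ is a single essential arc. A regular neighbourhood in $B^c$ of the union of this arc and $\gamma$ is a pair of pants. Each of its two other boundary curves is either essential in $B^c$ or encircles a puncture. Extend the essential ones to a pants decomposition $\tau$ of $B^c$, and put $\sigma=\tau\cup\{\gamma\}$. Then $\eta$ is disjoint from $\tau$, so both $\sigma$ and $T_\eta\sigma$ contain $\tau$. By Step 2, $T_\eta E_B=E_B$.

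\smallskip
\emph{Step 4: $E=0$.}
Let $\sigma$ be extremal. Since $B^c$ has genus $j\ge1$, the multicurve $\sigma$ contains a non-separating curve $\alpha$. The twist $T_\alpha$ acts trivially on $\Lambda_\sigma$, and hence on $E=E_\sigma$. All twists about non-separating curves are conjugate to $T_\alpha$, so they all act trivially on $E$.

The twists about non-separating curves in $B$ preserve $\Lambda_\sigma$, and they act on it through a generating set of $\Mod(S_{g',1})$. So the surjection $\tH_m(\C(S_{g',1}))\to E$ factors through the $\Mod(S_{g',1})$-coinvariants. These vanish by (M4) and (M5).
\end{proof}

\section{Lowering the dimension at critical ranks}\label{sec:crit}

In this section $\beta=\partial S$, the integer $n=t-1+3j$ is critical, $g'=g-j$, and $P\subseteq P_n$ is admissible. Note that $D=4g-5+2t+2j\ge7$.

\begin{proposition}\label{topvanish}
If $b\ge1$ or $j\ge1$, then $\bH^D(P^+;N)=0$ for every $\Gamma$-module $N$.
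\end{proposition}

\begin{proof}
Let $Q=\{a\in P^+:\rk\bar a\le n\}$. Let $c$ be a chain of $P^+$ that is not contained in $Q$. Its largest element $a$ has $\rk\bar a\ge n+1$, so
\[
\dim c+\cd\Gamma_c\le n-1+v(n+1)=D-2 .
\]
By \eqref{vanish} and \eqref{les}, $\bH^D(P^+;N)$ embeds in $\bH^D(Q;N)$.

Suppose $b\ge1$. Then $\bar0=\tw(\beta)$ has rank $b$, and $1\le b\le t-1\le n$. So $\bar 0\in Q$. The inequalities $a\le\bar a\ge\bar0$ show that $Q$ is contractible, and hence $\bH^D(Q;N)=0$.

Suppose $b=0$. The classes $a\in Q$ with $\sigma(a)=\emptyset$ are the classes of pseudo-Anosov cyclic groups. They are isolated points of $Q$, and their stabilisers in $\Gamma$ are infinite cyclic. The inequalities $a\le\bar a\ge\tw(\sigma(a))$ show that $\M_{[1,n]}$ includes into the rest of $Q$ as a homotopy equivalence. So $H_\Gamma^{D-1}(Q,\M_{[1,n]};N)=0$, and $\bH^D(Q;N)$ embeds in $\bH^D(\M_{[1,n]};N)$. This group vanishes by Lemma \ref{duality} and Proposition \ref{key}(2).
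\end{proof}

Bredon dimensions can increase in finite extensions, so passing from $\Gamma$ to $G$ needs an argument. We arrange that the relevant cells are \emph{free}, that is, have trivial stabiliser.

\begin{lemma}\label{free}
For $g'\ge2$ and $q\in\{1,2\}$, there is a cocompact model $Y_q$ for $\uE\Mod(S_{g',q})$ of dimension $\vcd\Mod(S_{g',q})=4g'-4+q$ whose non-free cells have dimension at most $\dim Y_q-(3-q)$.
\end{lemma}

\begin{proof}
Let $\Mod(S_{g',q})$ act, through the forgetful map, on a cocompact model for $\uE\Mod(S_{g'})$ of dimension $4g'-5$. The cell stabilisers are the preimages $\widetilde F$ of finite groups $F\le\Mod(S_{g'})$. By transitivity, it suffices to find a cocompact model for $\uE\widetilde F$ of dimension $q+1$ whose non-free cells have dimension at most $2q-2$.

By Nielsen realisation, $F$ fixes a Riemann surface $x$ in the Teichm\"uller space $\T_{g'}$. The fibre $\Phi$ of $\T_{g',q}\to\T_{g'}$ over $x$ is the universal cover of the space of ordered $q$-tuples of distinct points of $x$. The group $\widetilde F$ acts on $\Phi$ as the group of all lifts of the effective holomorphic action of $F\times\operatorname{Sym}(q)$ on this configuration space.

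We check that $\Phi$ is a model for $\uE\widetilde F$. Let $H\le\widetilde F$ be finite, and realise it as a group of automorphisms of a Riemann surface with $q$ marked points. Then $\T_{g'}^H$ is the Teichm\"uller space of the quotient surface marked at the branch points. The space $\T_{g',q}^H$ is obtained by also marking the images of the $q$ points. So the map $\T_{g',q}^H\to\T_{g'}^H$ forgets at most two points and has contractible fibres. One of these fibres is $\Phi^H$.

For $q=1$, $\Phi$ is the hyperbolic plane, the action is cocompact, and the non-free points are isolated. This is the required model.

For $q=2$, remove a small open tubular neighbourhood of the diagonal from $x\times x$. The result is a compact connected $4$-manifold with non-empty boundary, and it is an equivariant deformation retract of the configuration space. Triangulate it equivariantly. Non-trivial elements have fixed sets of real dimension at most $2$, so all $3$- and $4$-simplices are free. We can therefore collapse the $4$-simplices one orbit at a time, starting from the boundary. Indeed, as long as any remain, one of them has a $3$-face that lies in no other remaining $4$-simplex. This leaves an equivariant deformation retract of dimension at most $3$. Its preimage in $\Phi$ is the required model.
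\end{proof}

We now refine the choice of the models $X_c$. Let $c$ be a chain with least element $0$ and largest element $a$. Suppose that $a$ has exactly one idle component $B$ of genus at least $2$, and that $B\cong S_{g',q}$ with $q\in\{1,2\}$. Then $\Mod(I)=\Mod(B)\times\Mod(I\setminus B)$. In the proof of Lemma \ref{structure}(3) we take $Y$ to be the product of $Y_q$ and the model for the second factor.

A finite subgroup of $G_c$ injects into $\Mod(B)$. This is because it can be realised by hyperbolic isometries, and an isometry that is isotopic to the identity on the subsurface $B$ is the identity. So cells of $X_c$ lying over free cells of $Y_q$ are free. Hence
\begin{equation}\label{nonfree}
\text{the non-free cells of $X_c$ have dimension at most } w(a)-(3-q).
\end{equation}

\begin{proposition}\label{drop}
If $b\ge1$ or $j\ge1$, then $\cd_{\F(P)}G\le D-1$.
\end{proposition}

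\begin{proof}
Recall that $k+v(k)$ equals $D-1$ for $k=n-1$ and is at most $D-2$ for $k\le n-2$. By \eqref{dim}, every $D$-cell of $X=X_P$ lies over a chain
\[
0=a_0<a_1<\dots<a_n\qquad\text{with }w(a_n)=v(n).
\]
Let $L$ be the subcomplex of $P$ formed by these chains and their faces. We claim that every cell of $X(L)$ of dimension at least $D-1$ is free. By \eqref{dim}, such a cell lies over a face whose least element is $0$ and whose largest element is $a_n$ or $a_{n-1}$.

By Lemma \ref{count}(3), $a_n$ is closed and has one idle component $B\cong S_{g',1}$. Its other idle components are pairs of pants, and its active components have $\xi=1$. By \eqref{nonfree} with $q=1$, the non-free cells over a face with largest element $a_n$ have dimension at most $n+v(n)-2=D-2$.

The class $\bar a_{n-1}\le a_n$ has rank $n-1$ or $n$. So the type of $a_{n-1}$ is obtained from that of $a_n$ by at most one change. Either an active component becomes idle, or a curve that is not adjacent to an active component is deleted. In every case $a_{n-1}$ has exactly one idle component of genus at least $2$. It is a copy of $S_{g',2}$ if the deleted curve bounds $B$, and it is $B$ otherwise. By \eqref{nonfree}, the non-free cells over a face with largest element $a_{n-1}$ have dimension at most $(n-1)+v(n-1)-1=D-2$. This proves the claim.

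For a $\Z G$-module $N$ put
\[
\Theta(N)=\coker\Big(\Hom_G\big(C_{D-1}(X(L)),N\big)\to\Hom_G\big(C_D(X(L)),N\big)\Big).
\]
The subcomplex $X(L)$ contains all $D$-cells of $X$, so the claim gives $H^D_{\F(P)}(G;M)=\Theta(M(G/1))$ for every Bredon module $M$.

If $N$ is coinduced from a $\Gamma$-module $N'$, then $\Theta(N)\cong\bH^D(P^+;N')$ by adjunction and \eqref{bredon}. This vanishes by Proposition \ref{topvanish}. Since $\Gamma$ has finite index in $G$, every $G$-module is a quotient of a coinduced module. Since $C_D(X(L))$ is a free $\Z G$-module, $\Theta$ preserves surjections. Hence $\Theta=0$, and $H^D_{\F(P)}(G;M)=0$ for all $M$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:proof}

Take $\beta=\partial S$. For $1\le n\le r$, Proposition \ref{model} gives $\gd_{\F_n}G\le D=n+v(n)$. By Lemma \ref{exhaust}, $\F_n$ is an increasing union of families $\F(P)$ that have cocompact models of dimension at most $D$. So whenever $d_n=D$, it only remains to prove $\cd_{\F_n}G\ge D$.

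\smallskip
\emph{Case 1: $n<r$ is not critical.} Then $d_n=n+v(n+1)=D$, and Proposition \ref{lower} gives the lower bound.

\smallskip
\emph{Case 2: $n$ is critical and $b=j=0$.} This means that $b=0$, $g\ge2$ and $n=p-1$. Then $d_n=4g-5+2p=D$. By Lemma \ref{duality} and Proposition \ref{key}(1), $\bH^D(\M_{[1,n]};\Z\Gamma)\ne0$. Lemma \ref{detect} gives the lower bound.

\smallskip
\emph{Case 3: $n$ is critical and $b\ge1$ or $j\ge1$.} Then $d_n=n+v(n+1)=D-1\ge6$. Propositions \ref{lower} and \ref{drop} give $\cd_{\F_n}G=d_n$, and so $\gd_{\F_n}G=d_n$. By Proposition \ref{drop} and Lemma \ref{trade}, each family $\F(P)$ in the exhaustion has a cocompact model of dimension at most $d_n$.

\smallskip
\emph{Case 4: $n\ge r$ and $b=0$.} If $r=0$, then $G$ is finite and $d_n=0$. Otherwise we may take $n=r$, since $\F_n=\F_r$. Then $D=2r=d_n$ and $\M_{>r}=\emptyset$. By Lemma \ref{duality}, $\bH^D(\M_{[1,r]};\Z\Gamma)\cong\tH_{-1}(\emptyset)=\Z$. Lemma \ref{detect} gives the lower bound.

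\smallskip
\emph{Case 5: $n\ge r$ and $b\ge1$.} Cap the boundary with once-punctured discs. This gives a central extension
\[
1\to Z\to G\to\widehat G\to1,
\]
where $Z\cong\Z^b$ and $\widehat G$ has finite index in $\Mod(S_{g,p+b})$. Each virtually abelian subgroup of $\widehat G$ is virtually contained in a group $\bar A$ as in Section \ref{sec:ab}. The generators of $\bar A$ have disjoint supports that avoid the capping discs, so they lift to commuting elements of $\Mod(S)$. Hence a subgroup of $G$ is virtually abelian if and only if its image in $\widehat G$ is.

So the model and the exhaustion for $\widehat G$ from Case 4 pull back to $G$. They have dimension at most $2(3g-3+p+b)=d_n$. For the lower bound, restrict Bredon modules for $G$ to the orbits $G/H$ with $H\supseteq Z$. This is an exact functor to Bredon modules for $\widehat G$. It preserves the constant module, and it takes the free module based at $G/H$ to a free module if $Z\subseteq H$ and to zero otherwise. Hence $\cd_{\F_n}G\ge\cd_{\F_n}\widehat G=d_n$. \qed

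\end{document}
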